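\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sbm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\newcommand{\bbm}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\clos}{\operatorname{clos}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
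\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\tD}{{\widetilde\Delta}}
\newcommand{\hs}{{\widehat s}}
\newcommand{\hS}{{\widehat\Sigma}}
\newcommand{\hsig}{{\widehat\sigma}}

\begin{document}

\title[Inverse lifting and unitary dilation]{The inverse commutant lifting
problem: a proof by uniqueness of the unitary dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The solutions of a commutant lifting problem form the range of a Redheffer
linear-fractional map. Ball and Kheifets characterized the coefficient
matrices of these maps by means of a four-fold unitary coupling and its
characteristic measure. We derive their inverse theorem from the uniqueness of
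the minimal unitary dilation of a partial isometry. The first version of the
theorem is proved with only one of its five orthogonality hypotheses, and its
Hellinger-space form is proved without the analyticity hypotheses. The second
version, and its form in terms of maximal factorable minorants, are false as
stated. We give a counterexample, and we show that shifting one subspace by
one step makes the conditions necessary and sufficient.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

The Commutant Lifting Theorem of Sarason \cite{Sarason} and Sz.-Nagy--Foias
\cite{NF} gives a common existence proof for the Nevanlinna--Pick,
Carath\'eodory--Fej\'er and Nehari problems. After a standard normalization,
it says that the following problem always has a solution. A subspace is called
\emph{$*$-cyclic} for a unitary operator if it lies in no proper reducing
subspace.

\begin{problem}[Lifting Problem]\label{P:lift}
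Let $\cU'$ and $\cU''$ be unitary on $\cK'$ and $\cK''$, with $*$-cyclic
subspaces $\cK'_+$ and $\cK''_-$ invariant under $\cU'$ and $\cU''^*$
respectively. Let $X\colon\cK'_+\to\cK''_-$ be a contraction with
\begin{equation}\label{intertwine}
X\cU'|_{\cK'_+}=P_{\cK''_-}\cU''X.
\end{equation}
Find the contractions $Y\colon\cK'\to\cK''$ with $Y\cU'=\cU''Y$ and
$P_{\cK''_-}Y|_{\cK'_+}=X$.
\end{problem}

All solutions are obtained by applying one Redheffer linear-fractional map to
a free Schur-class parameter \cite{FF,FFGK}. The inverse problem is to
recognize the coefficient matrices of the maps which occur. For the Nehari
problem this question goes back to Adamjan--Arov--Kre\u{\i}n \cite{AAK} and
was studied by Arov \cite{Arov} and Kheifets \cite{Kh95,Kh97}; see also
\cite{VY,Kh18}. Ter Horst \cite{tH} solved a different inverse problem, in
which the whole data set of a relaxed lifting problem may be chosen freely.

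Ball and Kheifets \cite{BK} treated Problem \ref{P:lift} with $\cU'$, $\cU''$,
$\cK'_+$, $\cK''_-$ prescribed. They use the coupling method
\cite{AA,AAK,Arocena}, in which the data determine an isometry $V$ between two
subspaces of a Hilbert space $\cH_0$. The Redheffer coefficients are moments
of a distinguished unitary extension of $V$, built from the universal
colligation of \cite{AG,KKY}. This extension couples $\cU'$, $\cU''$ and two
bilateral shifts. The inverse theorem \cite[Theorem 8.4]{BK} gives two lists
of conditions under which a four-fold coupling is asserted to be of this kind.
Theorems 9.3 and 10.3 of \cite{BK} express the two lists in terms of operator
measures. Our references to \cite{BK} concern the arXiv text; we have not
compared it with the journal version \cite{BK1,BK2}.

We give a short proof of the inverse theorem, with the following outcome.
\begin{enumerate}
\item The first version of Theorem 8.4, and Theorem 9.3, hold with fewer
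hypotheses than in \cite{BK} (Theorems \ref{T:inverse} and \ref{T:measure}).
\item The second version of Theorem 8.4, and Theorem 10.3, cannot be proved as
stated, since they fail for a $2\times2$ Nehari problem. They become true in
full generality when $\cK'_+$ is replaced by $\cU'\cK'_+$ in their
intersection hypothesis (Theorems \ref{T:inverse} and \ref{T:minorant}).
Corollary \ref{C:printed} says exactly when the original hypotheses suffice.
\end{enumerate}
In each case we prove necessity as well as sufficiency.

The proof in \cite{BK} uses five orthogonality relations to assemble an
orthogonal sum of subspaces, shows that the sum is reducing, and then matches
it with the universal extension. The Redheffer coefficients are identified by
a separate computation with system trajectories, and the measure versions draw
on the theory developed in \cite{BDK}. Our proof needs only the compressions
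of the powers of the unitary operator to $\cH_0$. Let $A$ be the extension of
$V$ by zero. One orthogonality relation forces these compressions to be the
powers of $A$ and $A^*$, and they determine a minimal unitary operator. We
normalize the wandering subspaces of the two shifts so that they lie in
$\cH_0$. The same compressions then determine all four embeddings and the
Redheffer coefficients. The proofs of the theorems quote only basic Hilbert
space theory and Naimark's dilation theorem.

Several ingredients are known. The unitary dilation, its uniqueness and its
matrix form are due to Sz.-Nagy and Sch\"affer \cite{NF,Schaffer}, and
\cite{BK} already describes the universal extension as the dilation of a
colligation. For orthogonality properties of the central lifting see
\cite[Chapter IV]{FFGK} and \cite{LT}. Lemma \ref{L:Hellinger} comes from
\cite{BDK}, and Lemma \ref{L:minorant} adapts the wandering-subspace argument
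of \cite[Section V.4]{NF}; we prove both.

Section \ref{S:universal} contains the definitions, and Section
\ref{S:inverse} proves the inverse theorem. Sections \ref{S:measure} and
\ref{S:minorant} translate it into the language of measures. The
counterexample is in Section \ref{S:Nehari}.

\section{Four-fold couplings and the universal extension}\label{S:universal}

We fix $\cU'$, $\cU''$, $\cK'_+$, $\cK''_-$ as in Problem \ref{P:lift} and
write $\vee$ for closed linear span. We use the uniqueness of dilations in the
following standard form.

\begin{lemma}\label{L:unique}
For $l=1,2$ let $\cU_l$ be unitary on $\cK_l$ and let
$\Psi_l\colon\cE\to\cK_l$ be bounded. Suppose that $\im\Psi_1$ is $*$-cyclic
and that $\Psi_1^*\cU_1^{*n}\Psi_1=\Psi_2^*\cU_2^{*n}\Psi_2$ for $n\ge0$. Then
there is a unique isometry $\tau\colon\cK_1\to\cK_2$ with
$\tau\cU_1=\cU_2\tau$ and $\tau\Psi_1=\Psi_2$. It is unitary if $\im\Psi_2$ is
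$*$-cyclic.
\end{lemma}

\begin{proof}
Taking adjoints gives the hypothesis for all $n\in\bZ$. Hence the assignment
$\cU_1^n\Psi_1e\mapsto\cU_2^n\Psi_2e$ preserves inner products, and it extends
to the required $\tau$.
\end{proof}

A \emph{four-fold coupling} consists of a unitary operator $\cU$ on a Hilbert
space $\cK$ and isometries
\[
\alpha\colon\tD\to\cK,\quad \beta\colon\tD_*\to\cK,\quad
i''\colon\cK''\to\cK,\quad i'\colon\cK'\to\cK
\]
such that $i'\cU'=\cU i'$, $i''\cU''=\cU i''$, and the subspaces
$\cW=\im\alpha$ and $\cW_*=\im\beta$ are wandering for $\cU$. Giving $\alpha$
and $\beta$ is the same as embedding two bilateral shifts. The scale operators
of \cite{BK} are $i_{\tD,0}=\cU^*\alpha$ and $i_{\tD_*,0}=\cU\beta$.

We write $i'_+=i'|_{\cK'_+}$ and $i''_-=i''|_{\cK''_-}$, identify $\cK'$ and
$\cK''$ with their images, and put
\begin{equation}\label{spaces}
\begin{gathered}
\cH_0=\cK''_-\vee\cK'_+,\qquad \cD=\cK''_-\vee\cU'\cK'_+,\qquad
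\cD_*=\cU''^*\cK''_-\vee\cK'_+,\\
\Delta=\cH_0\ominus\cD,\qquad \Delta_*=\cH_0\ominus\cD_*.
\end{gathered}
\end{equation}
Thus $\cD_*=\cU^*\cD$ and $\cH_0=\cD\vee\cD_*$. We also need
\begin{align*}
\cG_-&=\bigoplus_{n\ge1}\cU^{*n}\cW, &
\cH_-&=\cK''_-\vee\cK'=\bigvee_{n\ge0}\cU^{*n}\cH_0,\\
\cG_+&=\bigoplus_{n\ge1}\cU^{n}\cW_*, &
\cH_+&=\cK''\vee\cK'_+=\bigvee_{n\ge0}\cU^{n}\cH_0.
\end{align*}
The coupling is \emph{minimal} if $\cK'\vee\cK''=\cK$, that is, if $\cH_0$ is
$*$-cyclic. By \emph{time reversal} we mean passing from
$(\cU,\alpha,\beta,\cK''_-,\cK'_+)$ to $(\cU^*,\beta,\alpha,\cK'_+,\cK''_-)$.
This fixes $\cH_0$ and interchanges $\cD$, $\Delta$, $\cW$, $\cG_-$, $\cH_-$
with $\cD_*$, $\Delta_*$, $\cW_*$, $\cG_+$, $\cH_+$.

Now let $X$ be as in Problem \ref{P:lift}. Let $\cH_0$ be the Hilbert space
spanned by isometric copies of $\cK'_+$ and $\cK''_-$ with
$\langle k',k''\rangle_{\cH_0}=\langle Xk',k''\rangle$, and define its
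subspaces by \eqref{spaces}. By \eqref{intertwine}, the formula
\[
V(k''+\cU'k')=\cU''^*k''+k'\qquad(k''\in\cK''_-,\ k'\in\cK'_+)
\]
defines an isometry of $\cD$ onto $\cD_*$. Put $A=VP_\cD$, and choose
isometries $\alpha\colon\tD\to\cH_0$ and $\beta\colon\tD_*\to\cH_0$ with
ranges $\Delta$ and $\Delta_*$. The \emph{universal extension} of $V$ is the
unitary operator $\cU_0^*$ on
$\cK_0=\ell^2_{\tD}(\bZ_-)\oplus\cH_0\oplus\ell^2_{\tD_*}(\bZ_+)$ given by
\begin{equation}\label{model}
(\dots,y_{-2},y_{-1};\,h;\,u_0,u_1,\dots)\mapsto
(\dots,y_{-1},\alpha^*h;\,Ah+\beta u_0;\,u_1,u_2,\dots).
\end{equation}
Since it extends $V$, we have $\cU_0=\cU'$ on $\cK'_+$ and $\cU_0^*=\cU''^*$
on $\cK''_-$. By Lemma \ref{L:unique} the inclusions $i'_+$, $i''_-$ of these
spaces extend uniquely to isometric intertwiners $i'$, $i''$. We thus have a
four-fold coupling, and \eqref{model} shows that
\begin{gather}
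\cK_0=\cG_-\oplus\cH_0\oplus\cG_+,\qquad \cW=\Delta,\qquad \cW_*=\Delta_*,
\label{decomp}\\
P_{\cH_0}\cU_0^{*n}|_{\cH_0}=A^n\qquad(n\ge0).\label{dilation}
\end{gather}
It is minimal by \eqref{decomp}. A four-fold coupling is called
\emph{universal} if, for some $X$, $\alpha$, $\beta$ as above, a unitary map
onto $\cK_0$ carries its unitary operator and its four isometries to those
just constructed.

The \emph{Redheffer coefficient matrix} of the problem is
\[
\bbm{s_0&s_2\\ s_1&s}(\zeta)
=\bbm{(i''_-)^*\\ \alpha^*}(I-\zeta A)^{-1}\bbm{i'_+&\zeta\beta}
=\sum_{n\ge0}S(n)\zeta^n,\qquad|\zeta|<1.
\]
Its \emph{symbol} is the sequence $\{S(n)\}_{n\in\bZ}$, where
$S(-n)=\diag((i''_-)^*A^{*n}i'_+,0)$ for $n\ge1$. The operators $\alpha$,
$\beta$, $i'_+$, $i''_-$ have ranges in $\cH_0$, and $A\alpha=0$,
$A^*\beta=0$. So \eqref{dilation} and its adjoint give
\begin{equation}\label{symbol}
S(n)=\bbm{(i''_-)^*\\ \alpha^*}\cU_0^{*n}\bbm{i'_+&\cU_0\beta}
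\qquad(n\in\bZ).
\end{equation}

\begin{remark}
The terminology comes from the direct theorem \cite[Theorem 7.1]{BK}, which we
shall not use. As $Y$ runs over the solutions, the series
$\sum_{n\ge0}\zeta^nP_{\cK''_-}Y\cU'^{*n}|_{\cK'_+}$ runs over the functions
$s_0+s_2(I-\omega s)^{-1}\omega s_1$ with $\omega$ in the
$\cL(\tD,\tD_*)$-valued Schur class.
\end{remark}

\section{The inverse theorem}\label{S:inverse}

Consider an arbitrary four-fold coupling. The contraction $X=(i''_-)^*i'_+$
satisfies \eqref{intertwine}, because
$\langle\cU k',k''\rangle=\langle k',\cU^*k''\rangle$. The space $\cH_0$ built
from this $X$ is the subspace $\cH_0$ of $\cK$, and $V=\cU^*|_\cD$. If the
coupling is universal, it is universal for this $X$.

\begin{theorem}\label{T:inverse}
The following properties of a four-fold coupling are equivalent.
\begin{enumerate}
\item[(a)] It is universal.
\item[(b)] It is minimal, $\cW=\Delta$, $\cW_*=\Delta_*$, and
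$\cG_-\perp\cK''_-$.
\item[(c)] It is minimal and $\cK=\cU\cG_-\oplus\cD\oplus\cG_+$.
\item[(d)] It satisfies
\begin{gather}
\cH_+=\cG_-^\perp,\qquad\cH_-=\cG_+^\perp,\qquad\cU\cG_-\perp\cG_+,
\label{outer}\\
\cH_-\cap\cU\cH_+=\cD.\label{meet}
\end{gather}
\end{enumerate}
\end{theorem}

\begin{proof}
For $h\in\cH_0$ we have $\cU^*h=Ah+\cU^*P_\Delta h$. Since $\cG_-$ contains
$\cU^*\cW$ and is invariant under $\cU^*$, induction on $n$ gives
\begin{equation}\label{key}
\Delta\subset\cW\quad\Longrightarrow\quad
\cU^{*n}h-A^nh\in\cG_-\quad(h\in\cH_0,\ n\ge0).
\end{equation}

(b)$\Rightarrow$(a). For $n\ge1$ we have $\cU^n\cK'_+\subset\cD\perp\cW$, so
$\cG_-\perp\cK'_+$. Hence $\cG_-\perp\cH_0$, and \eqref{key} gives
$P_{\cH_0}\cU^{*n}|_{\cH_0}=A^n$. Form $\cU_0$ from $X$ and the given $\alpha$
and $\beta$. By \eqref{dilation} and Lemma \ref{L:unique}, the identity on
$\cH_0$ extends to a unitary $\tau\colon\cK\to\cK_0$ with
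$\tau\cU=\cU_0\tau$. It preserves $\alpha$, $\beta$, $i'_+$, $i''_-$, whose
ranges lie in $\cH_0$. By the uniqueness in Lemma \ref{L:unique} it preserves
$i'$ and $i''$ as well.

(a)$\Rightarrow$(d). We use \eqref{decomp}. The space $\cH_-$ contains
$\cG_-\oplus\cH_0$ because $\cW\subset\cH_0$, and it is no larger by
\eqref{key}. Thus $\cH_-=\cG_+^\perp$, and $\cH_+=\cG_-^\perp$ by time
reversal. Finally $\cU\cG_-=\cG_-\oplus\Delta$ is orthogonal to $\cG_+$, and
$\cH_-\cap\cU\cH_+=(\cG_+\oplus\cU\cG_-)^\perp=\cD$.

(d)$\Rightarrow$(c). Taking orthogonal complements in \eqref{meet} gives the
decomposition. Moreover
$(\cK'\vee\cK'')^\perp=\cH_+^\perp\cap\cH_-^\perp=\cG_-\cap\cG_+=\{0\}$.

(c)$\Rightarrow$(b). The decomposition in (c) and its image under $\cU^*$ read
\[
\cK=\cG_-\oplus(\cD\oplus\cW)\oplus\cG_+
=\cG_-\oplus(\cD_*\oplus\cW_*)\oplus\cG_+.
\]
So the two middle summands are one space $\cM$, which contains
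$\cD\vee\cD_*=\cH_0$. Hence $\Delta\subset\cW$ and $\Delta_*\subset\cW_*$. By
\eqref{key} and its time reversal, $\cH_-$ and $\cH_+$ lie in
$\cG_-\oplus\cH_0\oplus\cG_+$. Minimality now forces $\cM=\cH_0$, which
gives (b).
\end{proof}

The first version of \cite[Theorem 8.4]{BK} assumes minimality, $\cW=\Delta$,
$\cW_*=\Delta_*$, and the five relations
\begin{equation}\label{five}
\cG_\pm\perp\cK'_+,\qquad\cG_\pm\perp\cK''_-,\qquad\cG_-\perp\cG_+.
\end{equation}
It is therefore contained in (b)$\Rightarrow$(a). The second version assumes
$\cH_\pm=\cG_\mp^\perp$, \eqref{five} and $\cW\perp\cU\cW_*$, which together
amount to \eqref{outer}. In place of \eqref{meet} it assumes
\begin{equation}\label{oldmeet}
\cH_-\cap\cH_+=\cH_0.
\end{equation}
A universal coupling satisfies \eqref{oldmeet}, by \eqref{outer} and
\eqref{decomp}. The exact converse is as follows.

\begin{corollary}\label{C:printed}
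A four-fold coupling satisfying \eqref{outer} and \eqref{oldmeet} is universal
if and only if
\begin{equation}\label{missing}
\cH_0\cap\cU\cH_0=\cD.
\end{equation}
This is automatic if $\dim(\cK'_+\ominus\cU'\cK'_+)\le\dim\tD<\infty$.
\end{corollary}

\begin{proof}
Since $\cU\cH_+\subset\cH_+$ and $\cH_-\subset\cU\cH_-$, \eqref{oldmeet} gives
$\cH_0\cap\cU\cH_0=\cH_-\cap\cU\cH_+$. So \eqref{missing} is the same as
\eqref{meet}. By \eqref{outer} this intersection is $\cH_0\ominus\cW$. It
contains $\cD$, so $\cW\subset\Delta$, and \eqref{missing} says that
$\cW=\Delta$. Finally, $\dim\Delta\le\dim(\cK'_+\ominus\cU'\cK'_+)$, because
$\cH_0=\cD\vee(\cK'_+\ominus\cU'\cK'_+)$.
\end{proof}

\begin{remark}
The proof of the second version in \cite{BK} takes \eqref{missing} as an
alternative description of $\cD$. This is the step which fails in Section
\ref{S:Nehari}. Condition (c) is a relative of Kheifets's criterion for Nehari
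pairs \cite{Kh95,Kh97}. Identities like \eqref{meet} are known in prediction
theory as intersection of past and future properties \cite{IKP}.
\end{remark}

\section{Characteristic measures and Hellinger-space models}\label{S:measure}

All measures are Borel measures on the unit circle $\bT$, and $m$ is
normalized Lebesgue measure. The moments of an operator measure $\rho$ are
$\rho[n]=\int t^{-n}\rho(dt)$, and $\rho$ is \emph{analytic} if $\rho[n]=0$
for $n<0$. We denote the spectral measure of $\cU$ by $E$. Naimark's theorem
\cite[Theorem 4.6]{Paulsen} states that every positive $\cL(\cE)$-valued
measure $\sigma$ equals $\Phi^*E\Phi$ for some unitary $\cU$ on a space $\cK$
and some bounded $\Phi\colon\cE\to\cK$. One may take $\im\Phi$ to be
$*$-cyclic.

A finite positive scalar measure $\mu$ is a \emph{majorant} of an $\cE$-valued
measure $\nu$, relative to $\sigma$, if
\[
|\langle\nu(B),e\rangle|^2\le\mu(B)\langle\sigma(B)e,e\rangle
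\quad\text{for all Borel sets $B$ and all $e\in\cE$}.
\]
The \emph{Hellinger space} $\cL^\sigma$ consists of the $\nu$ which have a
majorant. Its norm is given by $\|\nu\|^2=\mu_\nu(\bT)$, where $\mu_\nu$ is
the least majorant. The next lemma shows that $\mu_\nu$ exists.

\begin{lemma}[\cite{BDK}]\label{L:Hellinger}
Let $\sigma=\Phi^*E\Phi$, and let $\cR$ be the smallest reducing subspace for
$\cU$ containing $\im\Phi$. Then $k\mapsto\Phi^*E(\cdot)k$ maps $\cR$
bijectively onto $\cL^\sigma$, and $\|E(\cdot)k\|^2$ is the least majorant of
$\Phi^*E(\cdot)k$. Thus the map is unitary. It carries $\cU$ to multiplication
by $t$, and $\Phi e$ to $\sigma e$.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality shows that $\|E(\cdot)k\|^2$ is a majorant. The
vectors $f=\sum_lE(B_l)\Phi e_l$, with $\{B_l\}$ a finite Borel partition of
$\bT$, form a dense linear manifold in $\cR$. So the map is injective. If
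$\mu$ is a majorant of $\nu$, then for every Borel set $B$
\[
\Big|\sum_l\langle\nu(B\cap B_l),e_l\rangle\Big|
\le\sum_l\mu(B\cap B_l)^{1/2}\|E(B_l)\Phi e_l\|\le\mu(B)^{1/2}\|f\|.
\]
Taking $B=\bT$, we get $k\in\cR$ with
$\langle k,f\rangle=\sum_l\langle\nu(B_l),e_l\rangle$ for all $f$, that is,
$\nu=\Phi^*E(\cdot)k$. The left side of the display is then
$|\langle E(B)k,f\rangle|$, so $\|E(B)k\|^2\le\mu(B)$.
\end{proof}

Let $\rho$ be an operator measure with $\rho x\in\cL^\sigma$ for all $x$. Then
$\rho^*\sigma^{[-1]}\rho$ denotes the measure with quadratic form
$x\mapsto\mu_{\rho x}$. Directly from the definition of a majorant,
\begin{equation}\label{Schur}
\bbm{\kappa&\rho^*\\ \rho&\sigma}\ge0
\quad\Longleftrightarrow\quad
\rho^*\sigma^{[-1]}\rho\ \text{ is defined and }\
\rho^*\sigma^{[-1]}\rho\le\kappa.
\end{equation}

Let $\sigma'$ and $\sigma''$ be the compressions of the spectral measures of
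$\cU'$ and $\cU''$ to $\cK'_+$ and $\cK''_-$. Consider a positive measure,
with values acting on $\tD\oplus\tD_*\oplus\cK''_-\oplus\cK'_+$, of the form
\begin{equation}\label{Sigma}
\hS=\bbm{mI&\hs&0&\hs_1\\ \hs^*&mI&\hs_2^*&0\\
0&\hs_2&\sigma''&\hs_0\\ \hs_1^*&0&\hs_0^*&\sigma'},
\qquad\text{and put}\quad
\hsig_0=\bbm{\sigma''&\hs_0\\ \hs_0^*&\sigma'}.
\end{equation}
Take a Naimark representation with $*$-cyclic range and name its components:
\begin{equation}\label{Psi}
\hS=\Psi^*E\Psi,\qquad\Psi=\bbm{\alpha&\cU\beta&i''_-&i'_+}.
\end{equation}
The diagonal entries $mI$ say that $\alpha$ and $\beta$ are isometries with
wandering ranges. The entries $\sigma''$, $\sigma'$ and Lemma \ref{L:unique}
extend $i''_-$, $i'_+$ to isometric intertwiners $i''$, $i'$. We obtain a
four-fold coupling, the \emph{coupling of $\hS$}, and Lemma \ref{L:Hellinger}
realizes it on $\cL^{\hS}$. The zero entries of $\hS$ say that
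\begin{equation}\label{zeros}
\cW\perp\cK'',\qquad\cW_*\perp\cK'.
\end{equation}

One calls $\hS$ a \emph{central characteristic measure} if \eqref{Psi} holds
for some universal coupling. By Lemma \ref{L:unique}, this happens exactly
when the coupling of $\hS$ is universal. Below, $[\cA,\cB]$ denotes the
closure of $\hS\col(0,0,\cA,\cB)$ in $\cL^{\hS}$.

\begin{theorem}\label{T:measure}
The measure \eqref{Sigma} is a central characteristic measure if and only if
\begin{equation}\label{complement}
\bbm{mI&\hs\\ \hs^*&mI}
=\bbm{0&\hs_1\\ \hs_2^*&0}\hsig_0^{[-1]}\bbm{0&\hs_2\\ \hs_1^*&0}
\end{equation}
and
\begin{equation}\label{defects}
\begin{aligned}
\hS\col(\tD,0,0,0)&=[\cK''_-,\cK'_+]\ominus[\cK''_-,\cU'\cK'_+],\\
t^{-1}\hS\col(0,\tD_*,0,0)&=[\cK''_-,\cK'_+]\ominus[\cU''^*\cK''_-,\cK'_+].
\end{aligned}
\end{equation}
In that case the coupling on $\cL^{\hS}$ is universal for $X=\hs_0(\bT)$, and
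the moments of $\sbm{\hs_0&\hs_2\\ \hs_1&\hs}$ form the symbol of the
associated Redheffer coefficient matrix.
\end{theorem}

\begin{proof}
Apply Lemma \ref{L:Hellinger} with $\Phi=\bbm{i''_-&i'_+}$, so that
$\cR=\cK'\vee\cK''$, and put $\Theta=\bbm{\alpha&\cU\beta}$. The left side of
\eqref{complement} is $\Theta^*E\Theta$ and the right side is
$\Theta^*EP_\cR\Theta$. They agree if and only if $\im\Theta\subset\cR$. Since
$\im\Psi$ is $*$-cyclic, \eqref{complement} thus says that the coupling is
minimal. Next, \eqref{defects} says that $\cW=\Delta$ and $\cW_*=\Delta_*$,
while $\cG_-\perp\cK''_-$ by \eqref{zeros}. Now apply
(a)$\Leftrightarrow$(b) of Theorem \ref{T:inverse}. The statement about
moments is \eqref{symbol}.
\end{proof}

\begin{remark}
The sufficiency is \cite[Theorem 9.3]{BK} with the analyticity assumptions on
$\hs$, $\hs_1$, $\hs_2$ removed. Here and in Theorem \ref{T:minorant} it is
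enough to assume $\hsig_0\ge0$ at the outset, since \eqref{complement} and
\eqref{Schur} then give $\hS\ge0$.
\end{remark}

\section{Maximal factorable minorants}\label{S:minorant}

We keep the notation \eqref{Sigma} and \eqref{Psi}, and write $\frac1m$ for
$(mI)^{[-1]}$. Let $\cN$ be any Hilbert space. Call an
$\cL(\cK'_+,\cN)$-valued measure $r$ \emph{admissible} if it is analytic and
\begin{equation}\label{admissible}
r^*\tfrac1m r\le\sigma'-\hs_0^*\sigma''^{[-1]}\hs_0.
\end{equation}
We say that $\hs_1$ \emph{gives the right maximal factorable minorant} if it
is admissible and every admissible $r$ equals $\theta\hs_1$ for a Schur-class
function $\theta(\zeta)=\sum_{l\ge0}\theta_l\zeta^l$. In terms of moments the
last equality reads
\begin{equation}\label{factor}
r[n]=\sum_{l\ge0}\theta_l\,\hs_1[n-l]\qquad(n\in\bZ).
\end{equation}
The statement that $t^{-1}\hs_2$ \emph{gives the left maximal factorable
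minorant} is defined in the same way, with
$r\frac1m r^*\le\sigma''-\hs_0\sigma'^{[-1]}\hs_0^*$ and
$r=t^{-1}\hs_2\theta$.

\begin{lemma}\label{L:minorant}
Suppose that the coupling of $\hS$ is minimal. Then $\hs_1$ gives the right
maximal factorable minorant if and only if $\cH_+=\cG_-^\perp$, and
$t^{-1}\hs_2$ gives the left one if and only if $\cH_-=\cG_+^\perp$.
\end{lemma}

\begin{proof}
Time reversal replaces $\hs_1$ by $B\mapsto(t^{-1}\hs_2)(\overline B)^*$,
where the bar denotes complex conjugation. So it suffices to prove the first
assertion.

By Lemma \ref{L:Hellinger}, least majorants add over orthogonal direct sums.
Two applications of \eqref{Schur} therefore show that \eqref{admissible} is
equivalent to each of
\[
\bbm{mI&0&r\\ 0&\sigma''&\hs_0\\ r^*&\hs_0^*&\sigma'}\ge0,
\qquad\quad
\bbm{0&r}\hsig_0^{[-1]}\bbm{0\\ r^*}\le mI.
\]
By Lemma \ref{L:Hellinger} with $\Phi=\bbm{i''_-&i'_+}$, the last inequality
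means that $r=j^*Ei'_+$ for an operator $j\colon\cN\to\cK$ with
$\im j\perp\cK''$ and $j^*Ej\le mI$. By minimality, $r$ and the condition
$\im j\perp\cK''$ determine $j$. The measure $r$ is analytic if and only if
$\im j\perp\cU\cK'_+$. Thus the admissible measures correspond to the
operators $j$ with
\begin{equation}\label{j}
\im j\perp\cU\cH_+,\qquad j^*Ej\le mI.
\end{equation}
For $r=\hs_1$ we have $j=\alpha$, by \eqref{zeros}. So $\hs_1$ is admissible
if and only if $\cG_-\subset\cH_+^\perp$. For a Schur-class function $\theta$,
the identity \eqref{factor} is equivalent to
\begin{equation}\label{series}
jx=\sum_{l\ge0}\cU^{*l}\alpha\,\theta_l^*x\qquad(x\in\cN).
\end{equation}
Indeed, the series defines an operator $j_1$ with range orthogonal to $\cK''$,
and $j_1^*\cU^{*n}i'_+$ is the right side of \eqref{factor}.

Suppose that $\hs_1$ gives the maximal minorant. The subspace
$\cN=\cH_+\ominus\cU\cH_+$ is wandering, so its inclusion $j$ satisfies
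\eqref{j}. Then \eqref{series} shows that $\cN\subset\cU\cG_-$. The spaces
$\cU^{*n}\cH_+$ increase and span $\cK$, so
$\cH_+^\perp=\bigoplus_{n\ge1}\cU^{*n}\cN\subset\cG_-$. Hence
$\cH_+^\perp=\cG_-$.

Conversely, suppose that $\cH_+^\perp=\cG_-$. Every $j$ in \eqref{j} has range
in $\cU\cG_-$, so it has the form \eqref{series} with
$\theta_l^*=\alpha^*\cU^lj$. Identify $\bigoplus_{n\in\bZ}\cU^n\cW$ with
$L^2_{\tD}$. Then $jx=\sum_lt^{-l}\theta_l^*x$, and $j^*Ej\le mI$ says that
this function is bounded by $\|x\|$ almost everywhere. Its Poisson integral
$\theta(\zeta)^*x$ has the same bound, so $\theta$ is in the Schur class.
\end{proof}

In the next statement $\cK''_-[t]$ and $\cK'_+[t^{-1}]$ are the spaces of
polynomials in $t$ and in $t^{-1}$ with the indicated coefficients.

\begin{theorem}\label{T:minorant}
The measure \eqref{Sigma} is a central characteristic measure if and only if
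the following hold.
\begin{enumerate}
\item $\hs_1$ gives the right maximal factorable minorant.
\item $t^{-1}\hs_2$ gives the left maximal factorable minorant.
\item The identity \eqref{complement} holds, $\hs$ is analytic, and
$\hs(\bT)=0$.
\item With closures taken in $\cL^{\hsig_0}$,
\[
\clos\hsig_0\bbm{\cK''_-\\ \cK'_+[t^{-1}]}\ \cap\
\clos\hsig_0\bbm{\cK''_-[t]\\ \cU'\cK'_+}
=\clos\hsig_0\bbm{\cK''_-\\ \cU'\cK'_+}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We saw that \eqref{complement} expresses minimality, so in both directions the
coupling of $\hS$ is minimal. By Lemma \ref{L:minorant}, (1) and (2) are the
first two conditions in \eqref{outer}. Since
$\hs[n]=\alpha^*\cU^{1-n}\beta$, the conditions on $\hs$ say that
$\cW\perp\cU^n\cW_*$ for $n\ge1$, that is, $\cU\cG_-\perp\cG_+$. Lemma
\ref{L:Hellinger} identifies $\cK$ with $\cL^{\hsig_0}$ and turns (4) into
\eqref{meet}. Now apply (a)$\Leftrightarrow$(d) of Theorem \ref{T:inverse}.
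\end{proof}

\begin{remark}\label{R:printed}
Theorem 10.3 of \cite{BK} assumes (1)--(3), together with (4) written with
$\cK'_+$ in place of $\cU'\cK'_+$. By the proof above, these hypotheses are
equivalent to \eqref{outer} and \eqref{oldmeet}. Hence Corollary
\ref{C:printed} decides when the conclusion of that theorem holds.
\end{remark}

\section{An example from the Nehari problem}\label{S:Nehari}

We now show that \eqref{outer} and \eqref{oldmeet} do not imply universality.
Take
\[
\cK'=\cK''=L^2\oplus L^2,\qquad \cK'_+=H^2\oplus H^2,\qquad
\cK''_-=H^{2\perp}\oplus H^{2\perp},
\]
and $\cK=L^2\oplus L^2\oplus L^2$. Let all three unitary operators be
multiplication by $t$. With $\tD=\tD_*=\bC$, define
\begin{align*}
i'(f,g)&=(f,g,0), & \alpha1&=(0,1,0),\\
i''(f,g)&=(f,0,g), & \beta1&=(0,0,t^{-1}).
\end{align*}
Then
\begin{align*}
\cG_-&=0\oplus H^{2\perp}\oplus0, & \cH_+&=L^2\oplus H^2\oplus L^2,\\
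\cG_+&=0\oplus0\oplus H^2, & \cH_-&=L^2\oplus L^2\oplus H^{2\perp},\\
\cH_0&=L^2\oplus H^2\oplus H^{2\perp}, &
\cD&=(L^2\ominus\bC)\oplus tH^2\oplus H^{2\perp}.
\end{align*}
Conditions \eqref{outer} and \eqref{oldmeet} hold by inspection. But
$\Delta=\bC\oplus\bC\oplus0$ has dimension two, while $\cW$ has dimension one.
So the coupling is not universal, contrary to the second version of
\cite[Theorem 8.4]{BK}. The coupling is minimal and satisfies \eqref{zeros},
so it is the coupling of a measure of the form \eqref{Sigma}. By Remark
\ref{R:printed}, that measure is a counterexample to
\cite[Theorem 10.3]{BK}.

In this example $X=0$, and the solutions are all the $2\times2$ Schur-class
functions. The central solution is $0$, whereas the coupling above belongs to
the solution $(i'')^*i'=\diag(1,0)$.

\begin{remark}
The subspaces $\cK'_+$ and $\cK''_-$ are prescribed in \cite{BK}, and Remark
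8.5 there asserts explicitly that \eqref{outer} and \eqref{oldmeet} imply
$\cW=\Delta$. One may still ask whether these conditions make the coupling
universal for some other choice of the two subspaces. In general they do not.

Let $I_0$, $I_1$ be disjoint quarter circles, and consider in $L^2$ the
subspaces
\[
\cF'=tH^2\subset\cM'=H^2,\qquad
\cF''=L^2(I_0)\subset\cM''=\cF''\oplus\bC\chi_{I_1}.
\]
A nonzero $H^2$ function cannot vanish on an arc, so $\cF'\vee\cF''=L^2$ and
$\cM'\cap\cM''=\{0\}$. Let $\cU'$, $\cU''$ be the bilateral shifts on the
$\cF'$-valued and the $\cF''$-valued sequences in $\ell^2_{L^2}(\bZ)$. Let
$\cK'_+$, $\cK''_-$ consist of those supported on $n\ge0$ and on $n\le0$
respectively, and put $X=P_{\cK''_-}|_{\cK'_+}$. Within $\cH_0$, the spaces
$\cD$ and $\cD_*$ are given by $h(0)\in\cF''$ and $h(0)\in\cF'$. Extend $V$ by
one dimension to an isometry $V_1$ of $\{h\in\cH_0:h(0)\in\cM''\}$ onto
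$\{h\in\cH_0:h(0)\in\cM'\}$, and carry out the construction \eqref{model} with
$V_1$ in place of $V$.

The resulting coupling has $\cK=\cG_-\oplus\cH_0\oplus\cG_+$,
$\cW\subset\cH_0$ and $\cH_\pm=\cH_0\oplus\cG_\pm$. So it satisfies
\eqref{outer} and \eqref{oldmeet}. The space
$(\cU\cG_-\oplus\cG_+)^\perp=\cH_0\cap\cU\cH_0$ is the domain of $V_1$, which
is strictly larger than $\cD$. If $\cU^nh\in\cH_0$ for all $n\ge0$, then for
$n\ge1$ the vector $\cU^nh$ lies in both the domain and the range of $V_1$.
Hence $(\cU^nh)(0)=0$ and $\cU^nh\in\cD$. It follows that $\cU^n$ acts on $h$
as the shift and that $h\in\cK'_+$. Thus $\cK'_+$ is the largest
$\cU$-invariant subspace of $\cH_0$, and likewise $\cK''_-$ is the largest
$\cU^*$-invariant one.

Any two subspaces making this coupling universal would lie in
$(\cG_-\oplus\cG_+)^\perp=\cH_0$, hence in $\cK'_+$ and $\cK''_-$. Their space
$\cD$ would be no larger than the present one, which contradicts Theorem
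\ref{T:inverse}(c).
\end{remark}

\begin{thebibliography}{99}

\bibitem{AA} V.M.~Adamjan and D.Z.~Arov, On unitary couplings of semiunitary
operators, \emph{Amer. Math. Soc. Transl.} (2) \textbf{95} (1970), 75--129.

\bibitem{AAK} V.M.~Adamjan, D.Z.~Arov and M.G.~Kre\u{\i}n, Infinite Hankel
matrices and generalized problems of Carath\'eodory--Fej\'er and I.~Schur,
\emph{Functional Anal. Appl.} \textbf{2} (1968), 269--281.

\bibitem{Arocena} R.~Arocena, Unitary extensions of isometries and contractive
intertwining dilations, \emph{Oper. Theory Adv. Appl.} \textbf{41} (1989),
13--23.

\bibitem{Arov} D.Z.~Arov, Regular $J$-inner matrix-functions and related
continuation problems, \emph{Oper. Theory Adv. Appl.} \textbf{43} (1990),
63--87.

\bibitem{AG} D.Z.~Arov and L.Z.~Grossman, Scattering matrices in the theory of
unitary extensions of isometric operators, \emph{Math. Nachr.} \textbf{157}
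(1992), 105--123.

\bibitem{BK} J.A.~Ball and A.~Kheifets, The inverse commutant lifting problem:
characterization of associated Redheffer linear-fractional maps,
arXiv:1004.0447 (2010).

\bibitem{BK1} J.A.~Ball and A.~Kheifets, The inverse commutant lifting
problem. I: Coordinate-free formalism, \emph{Integral Equations Operator
Theory} \textbf{70} (2011), 17--62.

\bibitem{BK2} J.A.~Ball and A.~Kheifets, The inverse commutant lifting
problem. II: Hellinger functional-model spaces, \emph{Complex Anal. Oper.
Theory} \textbf{7} (2013), 873--907.

\bibitem{BDK} S.S.~Boiko, V.K.~Dubovoy and A.Ya.~Kheifets, Measure Schur
complements and spectral functions of unitary operators with respect to
different scales, \emph{Oper. Theory Adv. Appl.} \textbf{123} (2001), 89--138.

\bibitem{FF} C.~Foias and A.E.~Frazho, \emph{The Commutant Lifting Approach to
Interpolation Problems}, Birkh\"auser, Basel, 1990.

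\bibitem{FFGK} C.~Foias, A.E.~Frazho, I.~Gohberg and M.A.~Kaashoek,
\emph{Metric Constrained Interpolation, Commutant Lifting and Systems},
Birkh\"auser, Basel, 1998.

\bibitem{tH} S.~ter Horst, Redheffer representations and relaxed commutant
lifting, arXiv:0906.0971 (2009).

\bibitem{IKP} A.~Inoue, Y.~Kasahara and M.~Pourahmadi, The intersection of
past and future for multivariate stationary processes, arXiv:1501.00625
(2015).

\bibitem{KKY} V.~Katsnelson, A.~Kheifets and P.~Yuditskii, An abstract
interpolation problem and the theory of extensions of isometric operators,
\emph{Oper. Theory Adv. Appl.} \textbf{95} (1997), 283--298.

\bibitem{Kh95} A.~Kheifets, On regularization of $\gamma$-generating pairs,
\emph{J. Funct. Anal.} \textbf{130} (1995), 310--333.

\bibitem{Kh97} A.~Kheifets, Nehari's interpolation problem and exposed points
of the unit ball in the Hardy space $H^1$, \emph{Israel Math. Conf. Proc.}
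\textbf{11} (1997), 145--151.

\bibitem{Kh18} A.~Kheifets, Abstract interpolation problem and some
applications. II: Coefficient matrices, arXiv:1805.03638 (2018).

\bibitem{LT} W.S.~Li and D.~Timotin, The central Ando dilation and related
orthogonality properties, \emph{J. Funct. Anal.} \textbf{154} (1998), 1--16.

\bibitem{Paulsen} V.~Paulsen, \emph{Completely Bounded Maps and Operator
Algebras}, Cambridge University Press, Cambridge, 2002.

\bibitem{Sarason} D.~Sarason, Generalized interpolation in $H^\infty$,
\emph{Trans. Amer. Math. Soc.} \textbf{127} (1967), 179--203.

\bibitem{Schaffer} J.J.~Sch\"affer, On unitary dilations of contractions,
\emph{Proc. Amer. Math. Soc.} \textbf{6} (1955), 322.

\bibitem{NF} B.~Sz.-Nagy and C.~Foias, \emph{Harmonic Analysis of Operators on
Hilbert Space}, North-Holland, Amsterdam, 1970.

\bibitem{VY} A.~Volberg and P.~Yuditskii, Remarks on Nehari's problem, matrix
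$A_2$ condition, and weighted bounded mean oscillation, arXiv:0803.2245
(2008).

\end{thebibliography}
\end{document}
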